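\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hcentering,vcentering,total={5.9in,8.2in}]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{An Arc in the Middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any contact $3$-manifold, the bypasses with a fixed attaching arc that avoid the free boundary arc of a parallel bypass form a weakly contractible space. This strengthens the Bypass in the Middle Theorem of Farias and Fern\'andez, in which a whole disk must be avoided. It follows that a family of bypasses is null-homotopic whenever its boundary arcs are smoothly unlinked from such an arc, and that two families are homotopic if and only if their boundary arcs are. The hypothesis is sharp: no point of the arc can be omitted, and for every $k$ there is a tight solid torus with a bypass space whose $k$-th homotopy group is non-trivial.
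\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Honda's bypasses \cite{Honda} are the elementary moves of convex surface theory, and many classification results in dimension three come down to deciding which bypasses exist. For families of contact structures or Legendrian knots, the relevant object is the space of all bypasses with a given attaching arc. Farias and Fern\'andez \cite{FF} began the study of this space. Their Bypass in the Middle Theorem says that a family of bypasses is null-homotopic if one further bypass is disjoint from all its members away from the attaching region. They also observed, using Chekanov's knots \cite{Chekanov}, that the space may be disconnected.

This leaves two questions. How much of the middle bypass does a family have to avoid? And is any hypothesis needed for a family that lies in one path component, at least when the contact structure is tight? We show that avoiding one boundary arc is enough, that no smaller part of that arc will do, and that without a hypothesis there are obstructions in every degree.

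\subsection{Main results}
Let $\Sigma$ be a compact convex surface, closed or with Legendrian boundary, with dividing set $\Gamma$. All our bypasses lie on one side of $\Sigma$, so we cut along it and regard $\Sigma$ as part of the boundary of a connected contact $3$-manifold $(M,\xi)$, which need not be compact. The boundary of a bypass consists of its attaching arc $\gamma\subseteq\Sigma$ and of a second Legendrian arc, called the \emph{Honda arc} in \cite{FF}.

We write $\B_\gamma(M)$ for the space of bypass embeddings with a prescribed germ along $\gamma$, and $\B_\gamma(M\setminus Z)$ for the subspace of those that miss a closed set $Z$. Families are parametrized by finite CW complexes, and \emph{contractible} means non-empty and weakly contractible.

Two disjoint attaching arcs $\gamma$ and $\gamma'$ are \emph{parallel} if they are opposite sides of a rectangle in $\Sigma$ whose other two sides lie in $\Gamma$, and which meets $\Gamma$ in just one more arc, running from $\gamma$ to $\gamma'$. A Legendrian arc $\beta'$ is a \emph{middle arc} along $\gamma'$ if $\gamma'\cup\beta'$ bounds a smooth half-disk whose characteristic foliation is that of a bypass near the boundary. Nothing is required of the foliation in the interior. The main example is the Honda arc of a bypass along $\gamma'$.

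\begin{theorem}[Arc in the Middle]\label{thm:main}
Let $\beta'$ be a middle arc along an attaching arc parallel to $\gamma$. Then $\B_\gamma(M\setminus\beta')$ is contractible.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{FF} a member of the family shares a collar of $\gamma$ with the middle bypass $b$, then branches off to one side and never meets $b$ again. It is thus disjoint from a small push-off of $b$ to the other side. Theorem \ref{thm:main} only asks it to miss the Honda arc of this push-off, and allows any intersections with the interior. The conclusion is stronger too: the subspace is itself contractible, rather than null-homotopic in $\B_\gamma(M)$.
\end{remark}

For the next two results we assume, as is customary, that $\Sigma$ is in standard form near $\gamma$, so that it is ruled there by parallel attaching arcs $\gamma_s$ with $\gamma_0=\gamma$ (see \ref{sub:bypasses}). The first result removes the bypass disks from the hypothesis altogether. What remains is a condition on the smooth topology of a pair of arcs.

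\begin{theorem}\label{thm:unlinked}
Let $\beta'$ be a middle arc along $\gamma_s$, $s\neq0$, and let $b^z\in\B_\gamma(M)$, $z\in K$, be a family with Honda arcs $\beta^z$. The family is null-homotopic in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Each $\beta^z$ is smoothly unlinked from $\beta'$, meaning that $\gamma\cup\beta^z$ bounds a smooth half-disk in $M\setminus\beta'$.
\item $M$ is tight and irreducible, and for each $z$ the set $\beta^z\cup\beta'$ is enclosed in a ball that meets $\partial M$ in $R$. Here $R\subseteq\Sigma$ is a fixed disk, with standard Legendrian boundary, whose interior contains the rectangle between $\gamma$ and $\gamma_s$.
\end{enumerate}
\end{theorem}

The half-disks in (i) and the balls in (ii) need not depend continuously on $z$. If $\beta'$ is the Honda arc of a bypass $D'$, then (i) holds when the arcs $\beta^z$ miss $D'$, because $D'$ can be smoothly shrunk towards $\Sigma$ in the complement of $\beta^z$. In (ii) the two arcs may be linked in any way.

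The second result is a necessary and sufficient condition.

\begin{theorem}\label{thm:detect}
Two families in $\B_\gamma(M)$ are homotopic if and only if their Honda arcs are homotopic through families of properly embedded Legendrian arcs, relative to a neighborhood of the endpoints.
\end{theorem}

Our proof compares bypasses with smooth disks by means of a microfibration. This device is due to Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP}, and has a non-parametric ancestor in Colin's work \cite{Colin}. In \cite{FMP} it is combined with the Eliashberg--Mishachev theorem \cite{EM} to show that, in a tight manifold, convex disks with a fixed boundary of $\tb=-1$ are as flexible as smooth ones. This offers another route to the tight cases above. On the overtwisted side, the closest results are Fern\'andez's $h$-principle for overtwisted disks fixed near the boundary \cite{Fernandez} and the isotopy classification of convex disks in closed overtwisted manifolds \cite{FFPS}. The new point here is that we never need to know whether a given disk has a tight neighborhood: in both cases the bypasses in its complement form a contractible space. The three theorems above do not use \cite{EM}.

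\subsection{Sharpness}
One might hope that, in a tight manifold, each component of $\B_\gamma(M)$ is contractible, so that the examples in \cite{FF} show the only way in which things go wrong. This fails in every degree.

\begin{theorem}\label{thm:sharp}
For every $k\geq0$ there is a Legendrian unknot in $(\NS^3,\xi_{\std})$ with $\tb\geq-(2k+3)$ whose exterior $V$ contains a bypass $b$, with attaching arc $\gamma\subseteq\partial V$, such that
\[\pi_k(\B_\gamma(V),b)\neq0.\]
\end{theorem}

These solid tori embed in a Darboux ball, so such examples occur in every contact $3$-manifold. Together with the next statement, they show that the arc in Theorem \ref{thm:main} cannot be made smaller.

\begin{proposition}\label{prop:minimal}
If $Z$ is a proper closed subset of a middle arc $\beta'$ as in Theorem \ref{thm:main}, then every family in $\B_\gamma(M)$ is homotopic to a family in $\B_\gamma(M\setminus Z)$.
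\end{proposition}

The families in Theorem \ref{thm:sharp} come from Segal's spaces of rational functions \cite{Segal}, and they are detected by the homotopy groups of $\NS^2$. The non-vanishing of these groups was recently used by Mart\'inez-Aguinaga \cite{MA} for a different purpose, to find families of knots that cannot be made Legendrian.

We do not compute the full homotopy type of the spaces in Theorem \ref{thm:sharp}. Our arguments are also three-dimensional, and leave open the extension to higher dimensions suggested in \cite{FF}.

\subsection{Outline}
Section \ref{sec:prelim} collects background on bypasses and microfibrations. Section \ref{sec:middle} proves Theorems \ref{thm:main}, \ref{thm:unlinked} and \ref{thm:detect}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} and Proposition \ref{prop:minimal}.

\section{Preliminaries}\label{sec:prelim}

We use the basic results of convex surface theory as presented in \cite{Giroux91,Honda}. Contact structures are cooriented, and $\Cont(M)$ is the group of contactomorphisms with compact support in the interior of $M$.

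\subsection{Convex surfaces}
A Legendrian curve $c\subseteq\Sigma$ is \emph{standard} if it has a neighborhood in $M$ with coordinates $(x,y,\theta)\in[0,\delta)\times(-\delta,\delta)\times\R/2\pi\mathbb{Z}$ in which
\[\Sigma=\{x=0\},\qquad c=\{x=y=0\},\qquad \xi=\ker(\cos(j\theta)\,dx-\sin(j\theta)\,dy)\]
for some $j\geq1$. It then meets $\Gamma$ in $2j$ points. A properly embedded disk that agrees with $\{y=\mathrm{const}\}$ near its boundary becomes convex after a $C^\infty$-small perturbation fixed near the boundary \cite[Proposition 3.1]{Honda}. Its dividing set consists of $j$ arcs and possibly some closed curves. If there is a closed curve, every neighborhood of the disk is overtwisted, by Giroux's criterion \cite{Giroux01}.

When $j=1$ we define the \emph{compressed surface} $\Sigma_c$ by cutting $\Sigma$ along $c$, capping off with two disks, and joining the two ends of $\Gamma$ on each cap by an arc. This is an abstract surface with a dividing set.

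\subsection{Bypasses}\label{sub:bypasses}
An \emph{attaching arc} is a Legendrian arc in the interior of $\Sigma$ that meets $\Gamma$, transversely, at its endpoints and at one more point. All half-disks are embedded and meet $\partial M$ transversely, exactly along their diameter. A \emph{bypass embedding} is a half-disk $\D^2_+\to M$ that pulls back the contact form to a positive multiple of a fixed $1$-form, the one defining Honda's bypass foliation. We give $\B_\gamma(M)$ the direct limit of the $C^\infty$ topologies, so that the members of a family agree on a common neighborhood of the diameter. Gluing a model bypass to a neighborhood of $\Sigma$ along the prescribed germ gives the \emph{abstract bypass} along $\gamma$.

Attaching a bypass changes $\Gamma$ by the \emph{bypass move}. In a rectangle around $\gamma$ crossed by three strands of $\Gamma$, the move replaces the strands by a tangle $T$. This tangle joins the first and second strands at one end, joins the second and third at the other end, and has one arc crossing the rectangle. The arc $\gamma$ is \emph{trivial} if one of its halves forms a bigon with $\Gamma$, and the move does not change $\Gamma$ up to isotopy in a neighborhood of $\gamma$ and the bigon.

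We need three standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item \emph{Reconstruction and isotopy extension} \cite{Giroux91,GM}. Let $b$ be the abstract bypass and $D$ its image. Every family in $\B_\gamma(M)$ has the form $\varphi^z\circ b$, where $\varphi^z$ is a family of contact embeddings of a neighborhood of $\Sigma\cup D$, equal to the identity near $\Sigma$. For any $b\in\B_\gamma(M)$, the map $\Cont(M)\to\B_\gamma(M)$, $\varphi\mapsto\varphi\circ b$, is a Serre fibration. Its fiber over $b$ is weakly equivalent to the group of contactomorphisms that are the identity near the image of $b$.

\item \emph{Handles} \cite{Honda,Ozbagci}. A bypass $D'$ along $\gamma'$ is a contact $1$-handle along its Honda arc followed by a contact $2$-handle. More precisely, let $O$ be any neighborhood of $\partial D'$. By removing the $1$-handle from $M$ and adjusting the boundary, all inside $O$, one obtains a submanifold $M_1$ that misses the Honda arc, in which $\Sigma$ is replaced by a convex surface $\Sigma_1$. After an isotopy in $O$, the intersection $D'\cap M_1$ is a disk bounded by a standard curve $c\subseteq\Sigma_1$ with $j=1$. This curve runs once over the handle, so it is non-separating. The compressed surface $(\Sigma_1)_c$ is $\Sigma$ with $\Gamma$ changed by the move along $\gamma'$.

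\item \emph{Triviality} \cite{HondaGluing}. If $D$ is a bypass along a trivial arc, then every neighborhood of $\Sigma\cup D$ contains an $I$-invariant collar of $\Sigma$ that contains $D$.
\end{enumerate}

The following is a form of bypass rotation \cite{HKM}.

\begin{lemma}\label{lem:parallel}
If $\gamma'$ is parallel to $\gamma$, then $\gamma$ is trivial after the move along $\gamma'$.
\end{lemma}
\begin{proof}
The arc $\gamma$ runs along one end of the tangle $T$ produced by $\gamma'$, so one of its halves forms a bigon with the arc of $T$ that returns to that end. The move along $\gamma$ stacks a second copy of $T$ on the first. The stacked tangle has no closed component and joins the six endpoints as $T$ does, so it is isotopic to $T$.
\end{proof}

We say that $\Sigma$ is in \emph{standard form} near $\gamma$ if some contact vector field $X$ transverse to the abstract bypass is tangent to $\Sigma$ near $\gamma$, and its flow moves $\gamma$ through parallel attaching arcs $\gamma_s$. Given a family $b^z=\varphi^z\circ b$ as in (B1), we extend the fields $\varphi^z_*X$ to $M$ by cutting off their Hamiltonians. For small $\varepsilon>0$, their time-$\varepsilon$ flows take $b^z$ to a family $b^z_\varepsilon$ of bypasses along $\gamma_\varepsilon$, and $b^z_\varepsilon$ is disjoint from $b^z$. We call it the \emph{push-off}.

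\subsection{Two contractible spaces of bypasses}
Both lemmas below are due to Farias and Fern\'andez. We include a short proof of the first, based on their idea, to show that it holds in our setting.

\begin{lemma}[{\cite[Theorem 3.1]{FF}}]\label{lem:trivial}
If $\gamma$ is trivial, then $\B_\gamma(M)$ is contractible.
\end{lemma}
\begin{proof}
Write a family as $\varphi^z\circ b$ using (B1). By (B3), the abstract bypass $b$ lies in a collar $(\Sigma\times[0,1],\ker(f\,dt+\eta))$ on which all the $\varphi^z$ are defined. Choose $\delta>0$ so that $\Sigma\times[0,2\delta]$ lies in $M$ and every $\varphi^z$ is the identity on it. Let $\rho(t)\geq0$ vanish near $0$ and equal $1$ for $t\geq\delta$.

The contact vector field with Hamiltonian $-\rho f$ is $-\rho\,\partial_t$ plus a field tangent to the characteristic foliations of the levels. In particular it is tangent to $\partial\Sigma\times[0,1]$. Its forward flow $g_u$ is the identity near $\Sigma$, and $g_1$ maps the collar into $\Sigma\times[0,2\delta]$. Hence $g_1\circ b\in\B_\gamma(M)$, and $\varphi^z\circ g_u\circ b$ is a homotopy from the given family to this constant.
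\end{proof}

\begin{lemma}[{\cite[Corollary 1.4]{FF}}]\label{lem:OT}
If $\Delta$ is an overtwisted disk in the interior of the connected manifold $M$, then $\B_\gamma(M\setminus\Delta)$ is contractible.
\end{lemma}

Lemma \ref{lem:OT} is also a case of Eliashberg's $h$-principle \cite{Eliashberg89}. The corresponding formal space is contractible, because a half-disk shrinks into any neighborhood of its diameter.

\subsection{Microfibrations}
\begin{lemma}\label{lem:micro}
Let $(K,K_0)$ be a finite CW pair, and let $Z^w\subseteq M\setminus\gamma$, $w\in K$, be the images of a continuous family of maps from a compact space. Suppose that every $\B_\gamma(M\setminus Z^w)$ is contractible. Then any family $b^w\in\B_\gamma(M\setminus Z^w)$ defined over $K_0$ extends to such a family over $K$. In particular, such families over $K$ exist and any two are homotopic.
\end{lemma}
\begin{proof}
The pairs $(w,b)$ such that $b$ misses $Z^w$ form an open subset of $K\times\B_\gamma(M)$. Its projection to $K$ is a Serre microfibration, since a homotopy lifts for a short time with constant second coordinate. A Serre microfibration with contractible fibers is a Serre fibration \cite[Lemma 2.2]{Weiss}, so sections over $K_0$ extend. For the last claim, use the pairs $(K,\emptyset)$ and $(K\times[0,1],K\times\{0,1\})$.
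\end{proof}

\section{The Arc in the Middle Theorem}\label{sec:middle}

The main ingredient is an extension of Lemma \ref{lem:trivial} to arcs that only become trivial after a compression.

\subsection{Arcs that are trivial after a compression}

\begin{proposition}\label{prop:compress}
Let $c\subseteq\Sigma\setminus\gamma$ be a non-separating standard curve that meets $\Gamma$ in two points and bounds a smooth disk in $M$. If $\gamma$ is trivial in $\Sigma_c$, then $\B_\gamma(M)$ is contractible.
\end{proposition}

Let $\mathcal{E}$ be the space of properly embedded smooth disks that are bounded by $c$ and agree with $\{y=0\}$ near $c$. It is non-empty by hypothesis. We first treat one disk at a time.

\begin{lemma}\label{lem:disk}
For every $E\in\mathcal{E}$, convex or not, $\B_\gamma(M\setminus E)$ is contractible.
\end{lemma}
\begin{proof}
It suffices to show that every family in $\B_\gamma(M\setminus E)$, including the empty one, lies in a contractible subspace. By compactness, the family misses a slab $N\cong E\times[-\varepsilon,\varepsilon]$ around $E$ whose faces $E_\pm$ agree with $\{y=\pm\varepsilon\}$ near their boundary. Perturb the two faces to be convex. Remove $N$ from $M$ and round the edges, so as to obtain a submanifold $M_N\subseteq M\setminus E$ that still contains the family. It is connected because $c$ is non-separating. The surface $\Sigma$ is replaced by a convex surface $\Sigma_N\subseteq\partial M_N$.

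The dividing set of each face consists of one arc and possibly some closed curves. Suppose first that neither face has a closed curve. Then $\Sigma_N$, with its dividing set, is the compressed surface $\Sigma_c$. So $\gamma$ is trivial in $\Sigma_N$, and $\B_\gamma(M_N)$ is contractible by Lemma \ref{lem:trivial}.

Suppose instead that a face has a closed dividing curve. A thin invariant collar of that face, on the side away from $N$, misses the family and contains an overtwisted disk $\Delta$. We may do the rounding so close to the edges that $\Delta$ lies in the interior of $M_N$. The family then lies in $\B_\gamma(M_N\setminus\Delta)$, which is contractible by Lemma \ref{lem:OT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
The space is non-empty by Lemma \ref{lem:disk}. Given a family $b^z\in\B_\gamma(M)$, $z\in\NS^k$, we extend it over $\D^{k+1}$.

Fix $E\in\mathcal{E}$. Since $\gamma$ misses $E$, the diameter of $\D^2_+$ has a neighborhood $U$ on which all the $b^z$ agree and whose image misses $E$. Choose an isotopy of smooth embeddings $r_t:\D^2_+\to\D^2_+$, fixed near the diameter, with $r_0(\D^2_+)\subseteq U$ and $r_1=\mathrm{Id}$. Then
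\[e^w=b^z\circ r_t,\qquad w=tz\in\D^{k+1},\]
is a well-defined family of smooth half-disks. They agree near $\gamma$, and $e^0$ misses $E$.

By the smooth isotopy extension theorem, there is a family of diffeomorphisms $\psi^w$, compactly supported in the interior of $M$, with $\psi^w\circ e^0=e^w$. The disks $E^w=\psi^w(E)$ belong to $\mathcal{E}$, and $b^z=e^z$ misses $E^z$ for all $z\in\NS^k$. Every $\B_\gamma(M\setminus E^w)$ is contractible by Lemma \ref{lem:disk}, so Lemma \ref{lem:micro} gives the extension.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\gamma'$ be the parallel arc, and let $E$ be a half-disk bounded by $\gamma'\cup\beta'$ as in the definition of a middle arc. Again we show that every family in $\B_\gamma(M\setminus\beta')$ lies in a contractible subspace. Such a family misses $\partial E$, and hence a neighborhood $O$ of $\partial E$. We take $O$ disjoint from $\gamma$, and so small that the contact structure near $\Sigma\cup O$ is the one in an abstract bypass attachment along $\gamma'$, with $E$ corresponding to the bypass.

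The construction in (B2) takes place inside $O$, so it can be carried out in $M$. It gives a submanifold $M_1\subseteq M\setminus\beta'$ containing the family, and a non-separating standard curve $c\subseteq\Sigma_1$ that meets the dividing set twice. This curve bounds a smooth disk in $M_1$, namely what is left of $E$. The surface $(\Sigma_1)_c$ is the result of the move along $\gamma'$, so $\gamma$ is trivial in it by Lemma \ref{lem:parallel}. By Proposition \ref{prop:compress}, $\B_\gamma(M_1)$ is contractible. \qed

\subsection{Proof of Theorem \ref{thm:unlinked}}
Let $\beta^z_\varepsilon$ be the Honda arc of the push-off $b^z_\varepsilon$, where $0<\varepsilon<|s|$ is small. It is a middle arc along $\gamma_\varepsilon$, and $b^z$ misses it. By Theorem \ref{thm:main} and Lemma \ref{lem:micro}, the family $b^z$ is homotopic to any family $a^z\in\B_\gamma(M\setminus\beta^z_\varepsilon)$. Also, any family in $\B_\gamma(M\setminus\beta')$ is null-homotopic. It remains to connect these two kinds of families.

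\emph{Case (i).} By compactness of $K$, for small $\varepsilon$ the isotopy from $\gamma\cup\beta^z$ to $\gamma_\varepsilon\cup\beta^z_\varepsilon$ misses $\beta'$ for all $z$. So, for each $z$, the curve $\gamma_\varepsilon\cup\beta^z_\varepsilon$ bounds a smooth half-disk $E$ in $M\setminus\beta'$. Both $E$ and $b^z_\varepsilon$ induce the Seifert framing on this curve. We may therefore isotope $E$ to agree with $b^z_\varepsilon$ near the boundary.

Thus $\beta^z_\varepsilon$ is a middle arc in the manifold obtained from $M$ by removing any sufficiently thin contact $1$-handle around $\beta'$. The arcs $\gamma$ and $\gamma_\varepsilon$ are still parallel there, since the feet of the handle lie outside the rectangle between them. Every family that misses $\beta'$ misses such a handle. Theorem \ref{thm:main} now shows that $\B_\gamma(M\setminus(\beta'\cup\beta^z_\varepsilon))$ is contractible for each $z$. Lemma \ref{lem:micro} gives a family $a^z$ that misses both arcs, as required.

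\emph{Case (ii).} The manifold $M\setminus(\beta^z\cup\beta')$ is irreducible, because $M$ is and both arcs reach $\partial M$. By Hatcher's theorem \cite{Hatcher76,Hatcher83}, the non-empty space of disks in it with boundary $\partial R$, standard near the boundary, is contractible. The argument of Lemma \ref{lem:micro} then gives a continuous family $F^z$ of such disks. Each $F^z\cup R$ bounds a ball $C^z$. For small $\varepsilon$, this ball contains $\beta^z_\varepsilon$ as well as $\beta'$.

Fix $z$. Surgery along innermost circles of $F^z$ makes the half-disks of $\beta'$ and $\beta^z_\varepsilon$ disjoint from $F^z$, without changing them near their boundaries. These half-disks, together with any given family in $\B_\gamma(M\setminus F^z)$, lie in a slightly smaller ball $C$ with convex boundary. We obtain $C$ by making a parallel copy of $F^z$ convex and rounding the edge. By Theorem \ref{thm:main}, the spaces $\B_\gamma(C\setminus\beta')$ and $\B_\gamma(C\setminus\beta^z_\varepsilon)$ are contractible. In particular, $C$ contains a bypass along $\gamma$. Since $C$ is tight, the dividing set of the sphere $\partial C$ is connected both before and after the move along $\gamma$. So $\gamma$ is trivial in $\partial C$, and $\B_\gamma(C)$ is contractible too. It follows that
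\[\B_\gamma(M\setminus(F^z\cup\beta^z_\varepsilon)),\qquad \B_\gamma(M\setminus(F^z\cup\beta')),\qquad \B_\gamma(M\setminus F^z)\]
are contractible for every $z$. Lemma \ref{lem:micro} gives a family in the first spaces, a family in the second, and a homotopy between them in the third. \qed

\subsection{Proof of Theorem \ref{thm:detect}}
A homotopy of bypasses restricts to a homotopy of Honda arcs. Conversely, suppose that the Honda arcs of $b^z_0$ and $b^z_1$ are homotopic. By Legendrian isotopy extension, we may deform $b^z_0$ so that both families have the same Honda arcs $\beta^z$.

Let $X^z_0$ and $X^z_1$ be the contact vector fields that define the push-offs of the two families. They agree near $\gamma$. For small $\varepsilon>0$, let $\beta^{z,t}$ be the image of $\beta^z$ under the time-$\varepsilon$ flow of the contact vector field
\[(1-t)X^z_0+tX^z_1,\qquad t\in[0,1].\]
This flow takes $b^z_0$ to a bypass along $\gamma_\varepsilon$, so every $\beta^{z,t}$ is a middle arc. For $i=0,1$, the arc $\beta^{z,i}$ is the Honda arc of the push-off of $b^z_i$, so $b^z_i$ misses it. Theorem \ref{thm:main} and Lemma \ref{lem:micro}, applied to $(K\times[0,1],K\times\{0,1\})$, give a homotopy from $b^z_0$ to $b^z_1$. \qed

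\section{Non-contractible families in tight solid tori}\label{sec:sharp}

We first build non-trivial spheres of contactomorphisms of a tight solid torus. We then remove bypasses one at a time, and show that one of the bypass spaces along the way must detect such a sphere.

\subsection{Tight solid tori}
Let $V=\D^2\times\NS^1$, and call the circles $\{\mathrm{pt}\}\times\NS^1$ \emph{fibers}. A contact structure on $V$ has \emph{type $n\geq1$} if it is tight and $\partial V$ is convex with two dividing curves of slope $-n$. Here meridians have slope $0$ and fibers have slope $\infty$. We use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item A solid torus of type $n$ is the exterior of a Legendrian unknot with $\tb=-n$ in $(\NS^3,\xi_{\std})$, with the fibers on $\partial V$ as meridians of the knot. This follows from the classification of Giroux and Honda \cite{Giroux00,Honda}.
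\item If $n\geq2$ and $\partial V$ is ruled by Legendrian meridians, then a convex meridian disk yields a bypass $D$. Removing a suitable neighborhood of $\partial V\cup D$, which can be taken arbitrarily small, leaves a solid torus of type $n-1$ \cite{Honda}.
\item For a solid torus of type $1$, the group $\Cont(V)$ is contractible \cite{EM,FMP}.
\end{enumerate}

\subsection{Contact structures from rational functions}
Let $\Rat_m$ be the connected space of pairs $(p,q)$ of coprime monic complex polynomials of degree $m\geq1$. The assignment $(p,q)\mapsto p/q$ maps it to the space $\Omega^2_m\NS^2$ of based maps of degree $m$. Segal proved that this map is surjective on $\pi_m$ \cite[Proposition 1.1]{Segal}. Moreover, $\pi_m(\Omega^2_m\NS^2)=\pi_{m+2}(\NS^2)$ is non-zero for every $m$ \cite{IMW}.

The contact forms below are deformations of branched covers of the unit cotangent bundle of the disk, in the spirit of \cite{Giroux01}.

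\begin{proposition}\label{prop:rat}
For every $m\geq1$ there is a solid torus $V$ of type $2m+1$ with $\pi_{m-1}(\Cont(V))\neq0$.
\end{proposition}

\begin{proof}
We use the coordinates $\zeta=x+iy$ on $\D^2$ and $\theta$ on $\NS^1$.

\emph{Step 1: the polynomials.} Choose a sphere $(p_w,q_w)\in\Rat_m$, $w\in\NS^m$, that is based at $((\zeta-1)^m,(\zeta+1)^m)$ and is not null-homotopic in $\Omega^2_m\NS^2$. Multiply all roots by a small $r>0$, so that $|p_w/\zeta^m-1|$ and $|q_w/\zeta^m-1|$ are less than $1/10$ for $|\zeta|\geq1/2$. Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ for $|\zeta|\leq1/2$ and to $0$ for $|\zeta|\geq3/4$. Dropping $w$ from the notation, set
\[P=\zeta^m+\chi\,(p-\zeta^m),\qquad Q=\zeta^m+\chi\,(q-\zeta^m).\]
The maps $(P,Q):\D^2\to\C^2\setminus\{0\}$ equal $(\zeta^m,\zeta^m)$ near $\partial\D^2$. This family is not null-homotopic relative to $\partial\D^2$, because deforming $\chi$ linearly to $1$ gives a homotopy from $P/Q$ to $p/q$ in $\Omega^2_m\NS^2$.

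\emph{Step 2: the contact forms.} Let $\rho$ be a smooth odd non-decreasing function with $\rho=0$ on $[0,1/4]$ and $\rho=1$ on $[1/2,\infty)$. Put
\[f=PQ,\qquad u=\rho\left(\frac{|Q|^2-|P|^2}{|Q|^2+|P|^2}\right).\]
Then $u=0$ for $|\zeta|\geq1/2$, so $f$ is holomorphic near the support of $u$. Also $u=\pm1$ near the zeros of $f$. Define
\[\alpha=\eta+\varepsilon u\,\vartheta,\qquad \eta=\re(e^{i\theta}f\,d\zeta),\qquad \vartheta=d\theta+x\,dy .\]
Since $\eta\wedge d\vartheta=0$, we have
\[\alpha\wedge d\alpha=\eta\wedge d\eta+\varepsilon\,\eta\wedge du\wedge d\theta+\varepsilon u\,\vartheta\wedge d\eta+\varepsilon^2u^2\,\vartheta\wedge d\vartheta .\]
Write $\nu=dx\wedge dy\wedge d\theta$. Then $\eta\wedge d\eta=|f|^2\nu$ and $\vartheta\wedge d\vartheta=\nu$. Where $f$ is holomorphic, $d\eta=d\theta\wedge\partial_\theta\eta$, so $\vartheta\wedge d\eta=x\,dy\wedge d\theta\wedge\partial_\theta\eta$ has norm at most $|f|$. Hence
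\begin{align*}
\frac{\alpha\wedge d\alpha}{\nu}&\geq|f|^2-\varepsilon|f||du|-\varepsilon|u||f|+\varepsilon^2u^2\\
&\geq\tfrac12\bigl(|f|^2+\varepsilon^2u^2\bigr)-\varepsilon|f||du|.
\end{align*}
The functions $f$ and $u$ have no common zero, and $|f|$ is bounded below on the support of $du$, uniformly in $w$. So for small $\varepsilon>0$ we obtain a sphere of contact structures $\xi_w=\ker\alpha$.

Near $\partial V$ they are all defined by $\re(e^{i\theta}\zeta^{2m}d\zeta)$. On $\partial V$, where $\zeta=e^{i\phi}$, this form is $-\sin(\theta+(2m+1)\phi)\,d\phi$. Thus $\partial V$ is convex, with two dividing curves of slope $-(2m+1)$.

\emph{Step 3: tightness.} By Gray stability, it is enough to treat the base point $p=(\zeta-r)^m$, $q=(\zeta+r)^m$. There $u\geq0$ for $x\geq0$, $u\leq0$ for $x\leq0$, and $u=0$ near $\{x=0\}$. Cut $V$ along the annulus $A=\{x=0\}$, and round the corners of the two half-disks inside $\{u=0\}$. This gives two solid tori $V_\pm$ over convex planar domains, each of which contains one zero of $f$, of multiplicity $m$. The form $f\,d\zeta$ winds $m+1$ times along the boundary of each domain. So $\partial V_\pm$ is convex, with two dividing curves of slope $-(m+1)$.

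Both halves are tight. Indeed, replacing $u$ by $u\pm\kappa$, with $\kappa>0$ small, perturbs $\xi|_{V_\pm}$ to a contact structure transverse to the fibers. On the universal cover, parallel transport along the lines $x=\mathrm{const}$ gives a new fiber coordinate $\tau$ in which the perturbed structure is $\ker(d\tau-g\,dx)$, with $\partial_yg\neq0$. The map $(x,g,\tau)$ embeds the interior of the cover in the standard $\R^3$, so the perturbed structure is tight. An overtwisted disk would survive small perturbations, so $\xi|_{V_\pm}$ is tight as well.

By (T1), each $V_\pm$ is the exterior of a Legendrian unknot, and $A$ is an annulus in its boundary ruled by Legendrian meridians with $\tb=-1$. Attach a contact $2$-handle to $V_\pm$ along the complementary annulus. The result is a ball inside $(\NS^3,\xi_{\std})$. These two tight balls glue, extending the gluing along $A$, to the tight $3$-sphere \cite{Eliashberg92}; this is the Legendrian connected sum \cite{EH}. So $V$ is tight, and has type $2m+1$.

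\emph{Step 4: the sphere $\xi_w$ is essential.} Restrict the plane fields to the disk $\{\theta=0\}$. In the coframe $(dx,dy,\vartheta)$, the form $\alpha$ has coefficients $(\overline{PQ},\varepsilon u)\in\C\times\R$. A linear homotopy through non-zero vectors, which fixes their directions along $\partial\D^2$, takes this to
\[(2\overline{PQ},\,|Q|^2-|P|^2).\]
After normalization, this is the image of $(\overline P,Q)$ under the Hopf fibration $\C^2\setminus\{0\}\to\NS^2$.

The fiber $\C^*$ has a contractible double loop space. Hence a family of maps $\D^2\to\C^2\setminus\{0\}$ with fixed boundary values is null-homotopic whenever its projection to $\NS^2$ is. If the sphere $\xi_w$ were null-homotopic relative to $\partial V$, then so would be $(\overline P,Q)$, and therefore $(P,Q)$. This contradicts Step 1.

Finally, the group of diffeomorphisms of $V$ that are the identity near $\partial V$ is contractible \cite{Hatcher83}. By Gray stability, it fibers over the component of $\xi_w$ in the space of contact structures fixed near $\partial V$, with fiber $\Cont(V)$. So $\pi_{m-1}(\Cont(V))\neq0$.
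\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $n$ be the least integer such that some solid torus $V$ of type $n$ has $\pi_k(\Cont(V))\neq0$. By (T3) and Proposition \ref{prop:rat} with $m=k+1$, we have $2\leq n\leq2k+3$.

Let $\varphi^z\in\Cont(V)$, $z\in\NS^k$, be a based sphere that is not null-homotopic. By Giroux's flexibility theorem, we can move $\partial V$ inwards, within an invariant collar disjoint from all the supports, so that it is ruled by Legendrian meridians. The sphere remains essential in the smaller solid torus, which we still call $V$. Let $b$ be the bypass given by (T2), with image $D$ and attaching arc $\gamma$.

We claim that $\varphi^z\circ b$ is a non-trivial element of $\pi_k(\B_\gamma(V),b)$. Otherwise, by (B1), the sphere $\varphi^z$ is homotopic to a sphere of contactomorphisms that are the identity on a common neighborhood of $\partial V\cup D$. By (T2), these are supported in the interior of a solid torus $V'\subseteq V$ of type $n-1$. The minimality of $n$ gives $\pi_k(\Cont(V'))=0$, so $\varphi^z$ is null-homotopic, a contradiction. By (T1), $V$ is the exterior of a Legendrian unknot with $\tb=-n$. \qed

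\subsection{Proof of Proposition \ref{prop:minimal}}
The set $Z$ lies in two disjoint subarcs of $\beta'$, each of which contains one endpoint. A given family $b^z$ misses a neighborhood $O$ of $\partial\beta'$. Shrink each subarc along itself into $O$, keeping it fixed near $\Sigma$. This Legendrian isotopy extends to a contact isotopy $\psi_t\in\Cont(M)$ with $\psi_1(Z)\subseteq O$. Then $\psi_t^{-1}\circ b^z$ is a homotopy from $b^z$ to a family that misses $Z$. \qed

\begin{remark}
The construction in Proposition \ref{prop:rat} works for any compact family of coprime monic polynomials of degrees $m_+$ and $m_-$. We do not know whether these pairs account for the whole homotopy type of the corresponding space of tight contact structures on the solid torus. If they do, they determine the bypass spaces in Theorem \ref{thm:sharp}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chekanov} Y. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. 150 (2002), 441--483.

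\bibitem{Colin} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997), 659--663.

\bibitem{Eliashberg89} Y. Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{Eliashberg92} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{The space of tight contact structures on $\R^3$ is contractible}, arXiv:2108.09452.

\bibitem{EH} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003), 59--74.

\bibitem{FF} D. Farias and E. Fern\'andez, \emph{A bypass in the middle}, arXiv:2411.06467.

\bibitem{FFPS} D. Farias, E. Fern\'andez, F. Presas and G. S\'anchez-Arellano, \emph{Convex disks with Legendrian boundary in overtwisted contact $3$-manifolds}, arXiv:2501.09232.

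\bibitem{Fernandez} E. Fern\'andez, \emph{Strongly overtwisted contact $3$-manifolds}, arXiv:2402.08204.

\bibitem{FMP} E. Fern\'andez, J. Mart\'inez-Aguinaga and F. Presas, \emph{Spaces of tight contact structures in dimension $3$}, arXiv:2012.14948.

\bibitem{Giroux91} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{Giroux00} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem{Giroux01} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem{GM} E. Giroux and P. Massot, \emph{On the contact mapping class group of Legendrian circle bundles}, Compos. Math. 153 (2017), 294--312.

\bibitem{Hatcher76} A. Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976), 343--347.

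\bibitem{Hatcher83} A. Hatcher, \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983), 553--607.

\bibitem{Honda} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{HondaGluing} K. Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002), 435--478.

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Pinwheels and bypasses}, Algebr. Geom. Topol. 5 (2005), 769--784.

\bibitem{IMW} S. O. Ivanov, R. Mikhailov and J. Wu, \emph{On nontriviality of certain homotopy groups of spheres}, Homology Homotopy Appl. 18 (2016), 337--344.

\bibitem{MA} J. Mart\'inez-Aguinaga, \emph{Families of knots that cannot be made Legendrian parametrically}, arXiv:2609.18492.

\bibitem{Ozbagci} B. Ozbagci, \emph{Contact handle decompositions}, Topology Appl. 158 (2011), 718--727.

\bibitem{Segal} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

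\bibitem{Weiss} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.

\end{thebibliography}

\end{document}
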